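\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}

\title[Brill--Noether existence on irregular surfaces]{An elementary proof of the Brill--Noether existence theorem for curves on irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Mendes Lopes, Pardini and Pirola for the Brill--Noether loci $W^r(C,S)$ of a curve $C$ on an irregular surface $S$.

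Under the hypotheses of that theorem, the origin of $\Pic^0(S)$ turns out to lie on the relevant determinantal locus, for every $r$. A local dimension count then replaces both the Fulton--Lazarsfeld theorem and the structure theorem for the Green--Lazarsfeld loci. The resulting statement is slightly stronger than the original one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth curve of genus $g$ carries a line bundle of degree $d$ with $r+1$ independent sections as soon as $g-(r+1)(g-d+r)\ge 0$. These line bundles form a determinantal locus, so it is easy to bound the dimension of its components from below. The hard part is to show that the locus is not empty (see \cite{acgh}).

Mendes Lopes, Pardini and Pirola found an analogue of this theorem for surfaces. Let $S$ be a surface of irregularity $q>1$ without irrational pencils of genus $>1$, and let $C\subset S$ be a reduced curve whose irreducible components all have positive self-intersection. For $r\ge 0$ put
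\begin{align*}
W^r(C,S)&:=\{\eta\in\Pic^0(S)\mid h^0(C+\eta)\ge r+1\},\\
\rho(C,r)&:=q-(r+1)(p_a(C)-C^2+r),\qquad \rho(C):=\rho(C,0),\\
V^1(S)&:=\{\eta\in\Pic^0(S)\mid h^1(\eta)>0\}.
\end{align*}
Their main theorem \cite[Thm.~6.2]{BN} has two parts.
\begin{enumerate}[(A)]
\item The locus $W^r(C,S)$ is nonempty, of dimension at least $\min\{q,\rho(C,r)\}$, whenever $\rho(C,r)\ge 2$. The same holds for $\rho(C,r)=1$, provided that $V^1(S)$ does not generate $\Pic^0(S)$.
\item For $r=0$, a component of at least that dimension passes through the origin. This holds under the hypotheses of (A), and also when $\rho(C)=1$ and $C$ does not lie in the ramification locus of the Albanese map.
\end{enumerate}

The proof in \cite{BN} restricts line bundles to $C$, following an idea of \cite{symm}. It has three main ingredients. The first is a Brill--Noether theorem for compact subgroups of the Jacobian of a singular curve, deduced from the ampleness of a dual Picard bundle and from the theorem of Fulton and Lazarsfeld on degeneracy loci \cite{FL}. The second is the bound $\dim V^1(S)\le 1$, which comes from the structure theory of \cite{GL2} and \cite{beauville}. The third is an extension of an inequality of Xiao \cite{xiao}. Pareschi \cite{pareschi} has since obtained ampleness, and with it Brill--Noether theorems for singular curves, by Fourier--Mukai methods. Related criteria for deforming a divisor are given in \cite{para} and \cite{CP}. We know of no earlier proof of (A) and (B) that avoids the first two ingredients.

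Our proof avoids both, and obtains the third in a few lines. It starts from the remark that
\[
\rho(C,r)\ge 1\quad\Longrightarrow\quad \rho(C)\ge r+1.
\]
Therefore, whenever $h^0(\OO_C(C))\ge\rho(C)$, the normal bundle $\OO_C(C)$ itself has $r+1$ independent sections, and nonemptiness on $C$ requires no further argument.

In \S\ref{sec:restriction} we prove this inequality for curves that do not lie in the ramification locus. The same computation, combined with Clifford's theorem, shows that all other curves have $\rho(C)\le 1$ (Corollary \ref{cor:dichotomy}). This leaves a single extremal case, with $r=0$ and $\rho(C)=1$, which is settled in \S\ref{sec:curve} by intersecting divisors on a projective bundle. The existence theorem follows in \S\ref{sec:main}. In the form given there (Theorem \ref{thm:main}) it adds two things to (A) and (B): the component passes through the origin for every $r$, and no condition on $V^1(S)$ is needed for $r\ge 1$. Two examples are given in \S\ref{sec:examples}.

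Apart from textbook material, we quote only the fact that $0$ is an isolated point of $V^1(S)$. No result of \cite{BN} is assumed, but several ideas come from there: the restriction to $C$, the statement of Corollary \ref{cor:dichotomy}\,(i), and the comparison of $K_S-C$ with $K_S+\eta$ in Proposition \ref{prop:extremal}. The argument for Lemma \ref{lem:meet} is adapted from the geometric step in the proof that dual Picard bundles are ample (\cite{FL}, \cite[\S 6.3]{lazarsfeld}, \cite[\S 5]{BN}).

\bigskip
\noindent{\bf Notation and conventions.}
The ground field is $\C$, and surfaces are smooth, connected and projective. An irrational pencil of genus $b>0$ is a morphism with connected fibres onto a smooth curve of genus $b$. Throughout, $S$ and $C$ satisfy the assumptions made above. We write $K:=K_S$, $N:=\OO_C(C)$ and
\[
k:=p_a(C)-C^2=1+\tfrac12(K-C)C,
\]
so that
\[
\chi(N)=1-k,\qquad \rho(C)=q-k,\qquad \rho(C,r)=q-(r+1)(k+r).
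\]

\section{Preliminaries on irregular surfaces}\label{sec:prelim}

This section gathers the standard facts about $S$ that the proof needs.

\subsection{Holomorphic forms and the ramification divisor}
Put $U:=H^0(\Omega^1_S)$ and let $\Lambda\subseteq H^0(K)$ be the image of $\bigwedge^2U$. By the Castelnuovo--de Franchis theorem, two independent forms in $U$ have nonzero wedge product, so $\Lambda\ne 0$. Let $R$ be the fixed part of $|\Lambda|$ and put $M:=K-R$. Then $\Lambda$ is also a subspace of $H^0(M)$ without fixed components, and so $M$ is nef.

The Albanese map ramifies where $U$ fails to generate $\Omega^1_S$, that is, on the base locus of $|\Lambda|\subseteq|K|$. Since $C$ is reduced, it lies in the ramification locus if and only if $C\le R$.

\begin{lem}\label{lem:index}
Let $D\subset S$ be an irreducible curve with $D^2>0$ and let $\Gamma$ be its normalization. Then the pull-back $U\to H^0(\omega_\Gamma)$ is injective. In particular $g(\Gamma)\ge q$, and $\Pic^0(S)\to\Pic^0(\Gamma)$ has finite kernel.
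\end{lem}

\begin{proof}
For $0\ne\alpha\in U$, the real $(1,1)$-class of $i\alpha\wedge\bar\alpha$ has square zero. It is nonzero, because it pairs positively with a K\"ahler class. By the Hodge index theorem it is not orthogonal to $D$, so $\alpha$ has nonzero pull-back to $\Gamma$. By complex conjugation $H^1(\OO_S)\to H^1(\OO_\Gamma)$ is injective too, which gives the last assertion.
\end{proof}

\subsection{Vanishing near the origin}
From generic vanishing theory we use only the following result of \cite{GL1}.

\begin{thm}[Green--Lazarsfeld]\label{thm:GL}
If an irregular surface $S$ has no irrational pencil of genus $>1$, then $0$ is an isolated point of $V^1(S)$.
\end{thm}

This is a first-order statement. The origin is isolated as soon as cup product with each nonzero $v\in H^1(\OO_S)$ gives an exact sequence $H^0(\OO_S)\to H^1(\OO_S)\to H^2(\OO_S)$. After conjugation, that exactness is the Castelnuovo--de Franchis theorem.

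If $\eta\notin V^1(S)$, then $\eta\neq 0$ and $h^0(\eta)=h^1(\eta)=0$. The restriction sequence of $C$ then gives
\begin{equation}\label{eq:lift}
h^0(S,C+\eta)=h^0(C,N\otimes\eta)\qquad\text{for }\eta\in\Pic^0(S)\setminus V^1(S).
\end{equation}

\section{Restriction of $2$-forms}\label{sec:restriction}

The aim of this section is to find sections of $N$. Let $r_C\colon H^0(K)\to H^0(K|_C)$ be the restriction map. By adjunction, duality and Riemann--Roch on $C$ we have $h^0(N)=1-k+h^0(K|_C)$. Hence
\begin{equation}\label{eq:RR}
\rk r_C\ge q-1\quad\Longrightarrow\quad h^0(N)\ge\rho(C).
\end{equation}
We restrict sections of $M$ rather than of $K$, so that the estimate applies to components of $R$ as well. The count of orders at the end of the proof is the classical argument for the Hopf lemma on a curve.

\begin{prop}\label{prop:rank}
For every irreducible component $D$ of $C$, the image of $\Lambda$ in $H^0(M|_D)$ has dimension at least $q-1$.
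\end{prop}

\begin{proof}
Choose $\alpha,\beta\in U$ such that $\alpha\wedge\beta$, as a section of $M$, does not vanish identically on $D$. Every $\gamma\in U$ can be written as
\[
\gamma=f\alpha+g\beta,\qquad f=\frac{\gamma\wedge\beta}{\alpha\wedge\beta},\quad g=\frac{\alpha\wedge\gamma}{\alpha\wedge\beta},
\]
and the rational functions $f,g$ have no pole along $D$. If both vanish on $D$, then so does $\gamma$, and $\gamma=0$ by Lemma \ref{lem:index}. Thus $\gamma\mapsto(f|_D,g|_D)$ identifies $U$ with a $\C$-subspace of $\C(D)^2$ containing $(1,0)$ and $(0,1)$. After division by $\alpha\wedge\beta$, the image of $\Lambda$ in $H^0(M|_D)$ becomes the $\C$-span $\Delta\subset\C(D)$ of the determinants of pairs of elements of $U$.

Let $U_1:=\{f\mid (f,0)\in U\}$ and let $U_2$ be the image of $U$ under the second projection. Both spaces are nonzero, and their dimensions $u,v$ add up to $q$. Moreover $\Delta$ contains $fg$ for all $f\in U_1$ and $g\in U_2$.

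Let $a_1<\dots<a_u$ and $b_1<\dots<b_v$ be the orders, at a fixed smooth point of $D$, of the nonzero elements of $U_1$ and of $U_2$. Then $\Delta$ contains elements of the $u+v-1$ distinct orders
\[
a_1+b_1<\dots<a_u+b_1<\dots<a_u+b_v.
\]
Hence $\dim\Delta\ge q-1$.
\end{proof}

\begin{cor}\label{cor:dichotomy}
The following hold:
\begin{enumerate}[\rm(i)]
\item if $C\not\le R$, then $h^0(N)\ge\rho(C)$;
\item if $C\le R$, then $\rho(C)\le 1$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Take a component $D$ of $C$ that is not contained in $R$. Then $H^0(M|_D)$ injects into $H^0(K|_D)$, so $H^0(K)\to H^0(K|_D)$ has rank at least $q-1$ by Proposition \ref{prop:rank}. This map factors through $r_C$, and \eqref{eq:RR} applies.

\smallskip
(ii) Take any component $D$ of $C$, and let $L$ be the pull-back of $M$ to its normalization $\Gamma$. Proposition \ref{prop:rank} gives $h^0(L)\ge q-1>0$. If $L$ is special, then $\deg L\ge 2q-4$ by Clifford's theorem. Otherwise $\deg L=h^0(L)+g(\Gamma)-1\ge 2q-2$ by Lemma \ref{lem:index}. The divisors $M$ and $C$ are nef and $R-C\ge 0$, so
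\[
2k-2=(K-C)C=MC+(R-C)C\ge MD=\deg L\ge 2q-4.
\]
Thus $\rho(C)=q-k\le 1$.
\end{proof}

\section{Brill--Noether loci on the curve}\label{sec:curve}

We now turn to the closed sets
\[
Z^r:=\{\eta\in\Pic^0(S)\mid h^0(C,N\otimes\eta)\ge r+1\}.
\]

\subsection{The dimension count}
We describe $Z^r$ by the usual construction (cf.\ \cite[Ch.~IV]{acgh}). Fix $r$ and an embedding of $C$ in a projective space. A general hypersurface of large degree cuts on $C$ a divisor $H=x_1+\dots+x_m$ of distinct smooth points, such that $m>k+r$ and $h^1(N(H)\otimes\eta)=0$ for all $\eta\in\Pic^0(S)$.

Let $\cP$ be the restriction to $C\times\Pic^0(S)$ of a Poincar\'e bundle of $S$, and put $\cL:=\pr_1^*N(H)\otimes\cP$. Then $E:=\pr_{2*}\cL$ is a vector bundle of rank $m+1-k$ on $\Pic^0(S)$, with fibres $H^0(N(H)\otimes\eta)$. Evaluation at the points $x_j$ gives a map
\[
\phi\colon E\longrightarrow\bigoplus_{j=1}^m\cL|_{\{x_j\}\times\Pic^0(S)},
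\]
whose kernel on the fibre over $\eta$ is $H^0(N\otimes\eta)$.

\begin{lem}\label{lem:dim}
Every irreducible component of $Z^r$ has dimension at least $\min\{q,\rho(C,r)\}$.
\end{lem}

\begin{proof}
If $k+r\le 0$, then $\chi(N)\ge r+1$ and $Z^r=\Pic^0(S)$. Otherwise, $Z^r$ is locally the preimage of the variety of $m\times(m+1-k)$ matrices of rank at most $m-k-r$. That variety is irreducible of codimension $(r+1)(k+r)$ in the space of all matrices. So every component of its preimage has at most this codimension.
\end{proof}

\subsection{The extremal case}\label{ssec:extremal}
This subsection is needed only when $C\le R$ and $\rho(C)=1$.

\begin{lem}\label{lem:meet}
The set $Z^0$ meets every irreducible closed subvariety $Y\subseteq\Pic^0(S)$ of dimension at least $k$.
\end{lem}

\begin{proof}
Let $X$ be the projective bundle of lines in $E|_Y$. Its points are the pairs $(\eta,[s])$ with $\eta\in Y$ and $0\ne s\in H^0(N(H)\otimes\eta)$, and $\dim X=\dim Y+m-k\ge m$. The subset $X_j\subseteq X$ defined by $s(x_j)=0$ is the zero locus of a section of a line bundle. We must show that $X_1\cap\dots\cap X_m\neq\emptyset$. It is enough to prove that each $X_j$ meets every complete irreducible curve $B\subseteq X$. Indeed, intersecting a closed set of positive dimension with $X_j$ then leaves it nonempty and lowers its dimension by at most one.

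Suppose that $B\cap X_j=\emptyset$. Let $\nu\colon\Gamma\to C$ be the normalization of the component through $x_j$. Let $\Sigma\subseteq\Gamma$ be the union of the zero sets of the sections $\nu^*s$, for $(\eta,[s])\in B$. The set $\Sigma$ is closed because $B$ is complete, and it misses $x_j$. So it is finite.

The divisors of the sections $\nu^*s$ are effective, of fixed degree and supported on $\Sigma$, hence finite in number. Therefore $\nu^*\eta$ takes finitely many values on $B$, and $\eta$ is constant on $B$ by Lemma \ref{lem:index}. Thus $B$ lies in a fibre of $X\to Y$. This fibre is a projective space in which $X_j$ contains a hyperplane, so $B$ meets $X_j$, a contradiction.
\end{proof}

\begin{prop}\label{prop:extremal}
If $\rho(C)=1$ and $V^1(S)$ does not generate $\Pic^0(S)$, then $h^0(N)\ge 1$.
\end{prop}

\begin{proof}
The differences of pairs of points on a common irreducible component of $V^1(S)$ generate an abelian subvariety $T$, and $T\ne\Pic^0(S)$ by assumption. The image of $V^1(S)\cup(-V^1(S))$ in $\Pic^0(S)/T$ is finite, so some hyperplane section of this quotient misses it. Let $Y\subset\Pic^0(S)$ be a component of the preimage of that hyperplane section. Since $\dim Y=q-1=k$, Lemma \ref{lem:meet} gives a point $\eta\in Z^0$ with $\pm\eta\notin V^1(S)$.

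By \eqref{eq:lift}, the line bundle $C+\eta$ has a nonzero section. Multiplying by it, we get
\[
h^0(K-C)\le h^0(K+\eta)=h^2(-\eta)=\chi(\OO_S)=h^0(K)-(q-1).
\]
So $\rk r_C\ge q-1$, and \eqref{eq:RR} applies.
\end{proof}

\section{The existence theorem for curves on irregular surfaces}\label{sec:main}

It remains to put the origin on $Z^r$ and to pass from $C$ back to $S$.

\begin{thm}\label{thm:main}
Let $S$ be a surface of irregularity $q>1$ without irrational pencils of genus $>1$, and let $C\subset S$ be a reduced curve whose irreducible components all have positive self-intersection. Let $r\ge 0$ be an integer with $\rho(C,r)\ge 1$. In the single case in which $r=0$, $\rho(C)=1$ and $C$ lies in the ramification locus of the Albanese map, assume also that $V^1(S)$ does not generate $\Pic^0(S)$.

Then $0\in W^r(C,S)$, and every irreducible component of $W^r(C,S)$ through $0$ has dimension at least $\min\{q,\rho(C,r)\}$.
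\end{thm}

\begin{proof}
The hypothesis $(r+1)(k+r)\le q-1$ forces $k+r\le q-1$, that is,
\[
\rho(C)\ge r+1.
\]
If $C\not\le R$, then $h^0(N)\ge r+1$ by Corollary \ref{cor:dichotomy}\,(i). If $C\le R$, then $r=0$ and $\rho(C)=1$ by Corollary \ref{cor:dichotomy}\,(ii), so $h^0(N)\ge 1$ by Proposition \ref{prop:extremal}. In both cases $0\in Z^r$.

By Lemma \ref{lem:dim}, every component of $Z^r$ through $0$ has dimension at least $\min\{q,\rho(C,r)\}\ge 1$. By Theorem \ref{thm:GL} and \eqref{eq:lift}, the closed sets $Z^r$ and $W^r(C,S)$ agree on a punctured neighbourhood of $0$. Since $0$ is not isolated in $Z^r$, it lies in $W^r(C,S)$. The two sets therefore agree on a full neighbourhood of $0$, and they have the same components through it.
\end{proof}

\begin{rem}
Each of the hypotheses in (A) and (B) implies those of Theorem \ref{thm:main}, so both parts of \cite[Thm.~6.2]{BN} follow. The conclusion $0\in W^r(C,S)$ says in addition that $h^0(S,C)\ge r+1$.
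\end{rem}

\section{Examples}\label{sec:examples}

The first example shows that the numerical hypothesis of Theorem \ref{thm:main} cannot be relaxed. The second shows that the case treated in \S\ref{ssec:extremal} does occur. The sharpness of the dimension bound is shown in \cite[Ex.~8.1]{BN}.

\begin{ex}[Theta divisors]
Let $C$ be a smooth curve of genus $2$, embedded in its Jacobian $S$. Then $q=2$, $k=0$ and $\rho(C,1)=0$. Since $h^0(C+\eta)=1$ for all $\eta$, the locus $W^1(C,S)$ is empty. So $\rho(C,r)\ge 0$ is not sufficient, even when $R=0$ and $V^1(S)=\{0\}$.
\end{ex}

\begin{ex}[Double covers of abelian surfaces]
Let $S$ be a double cover of an abelian surface, branched on a smooth ample curve, and let $C$ be the ramification curve. Then $q=2$, $V^1(S)=\{0\}$, and $C=R$ is a smooth irreducible canonical divisor with $C^2>0$. Hence $k=1$ and $\rho(C)=1$, so equality holds in Corollary \ref{cor:dichotomy}\,(ii).
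\end{ex}

\end{document}
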